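# Gluing and doubling under arbitrary convex curvature conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a boundary gluing theorem for families of Riemannian metrics that is valid for every open, convex and $\mathrm O(n)$-invariant curvature condition. It contains Frerichs' gluing theorems of Perelman type and of Gromov–Lawson type, needs no flexibility hypothesis, and has a weaker boundary condition. For doubling we obtain a necessary and sufficient criterion. We also identify the convex conditions for which Perelman's theorem holds. Finally, we show that a glued metric whose distributional curvature lies in a convex cone need not be smoothable within that cone, even if the cone contains all positive curvature operators.

## 1. Introduction

Gluing two Riemannian manifolds along isometric boundaries gives a metric that is in general only Lipschitz. Whether it can be smoothed without losing a given curvature condition depends on the two second fundamental forms. The classical results are due to Perelman [Pe], for positive Ricci curvature and convex singularities, and to Gromov–Lawson [GL], for positive scalar curvature and mean convex doubles. Many other conditions have been treated since, see [Ko1, Sc, Ch, CJW, RW]. Bär–Hanke [BH2] turned the scalar curvature result into a statement about spaces of metrics, and Frerichs [F2] did the same for two large classes of curvature cones.

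We first fix the setting. Let $n\ge2$, and let $M_1,M_2$ be $n$-manifolds with common boundary $\Sigma$. Nothing is assumed compact or complete. Let $N=M_1\cup_\Sigma M_2$ carry a smooth structure defined by collars. A metric $g$ induces a metric $g_0$ on the boundary and a second fundamental form $\mathrm{II}_g=-g(\nabla\nu,\cdot)$, where $\nu$ is the inward unit normal. A *pair* is a metric $g_1\sqcup g_2$ with $(g_1)_0=(g_2)_0=g_0$. Its *jump* is
$$h=\mathrm{II}_{g_1}+\mathrm{II}_{g_2}.$$

Let $\mathscr C$ be the space of algebraic curvature tensors on $\mathbb R^n$. Let $b$ be the standard inner product, $b^\perp=e_1\otimes e_1$, and $\wedge$ the Kulkarni–Nomizu product. Let $\mathrm{Sym}$ be the space of symmetric bilinear forms on $e_1^\perp$, extended by zero. Tensors on a manifold are read in orthonormal frames, with $e_1=\nu$ along $\Sigma$.

A *convex curvature condition* is a non-empty, open, convex and $\mathrm O(n)$-invariant set $\mathsf C\subset\mathscr C$. We write $\mathscr R_{\mathsf C}(M)$ for the space of metrics on $M$ with curvature in $\mathsf C$, with the weak $C^\infty$-topology.

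**Frerichs' gluing theorem** ([F2, Theorems A, B and 3.21]). *Let $\mathsf C$ be a convex curvature condition that is a cone. The inclusion of $\mathscr R_{\mathsf C}(N)$ into the space of pairs satisfying $\mathsf C$ and a boundary condition is a weak homotopy equivalence in each of the following cases.*

- *$\mathsf C$ contains the positive curvature operators, and the boundary condition is $h\ge0$.*
- *$\mathsf C$ is Perelman flexible in the sense of [F2], and the boundary condition is $h\wedge b^\perp,\ h\wedge h\in\overline{\mathsf C}$.*
- *$b\wedge b^\perp\in\mathsf C$, and the boundary condition is $h\wedge b^\perp\in\overline{\mathsf C}$.*

We remove all hypotheses on $\mathsf C$ beyond convexity. Put
$$\mathsf K=\{S\in\mathscr C:\mathsf C+S\subset\mathsf C\},\qquad \Gamma=\{k\in\mathrm{Sym}:k\wedge b^\perp\in\mathsf K\}.$$
If $\mathsf C$ is a cone, then $\mathsf K=\overline{\mathsf C}$.

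Let $A$ be a symmetric $2$-tensor field on $\Sigma$. Call $(g_0,A)$ *admissible* if, at each point, the curvature components that the Gauss and Codazzi equations assign to $(g_0,A)$ can be completed to a tensor in $\mathsf C$. Our boundary conditions are:

- **(B1)** $h\in\Gamma$ at every point of $\Sigma$.
- **(B2)** $(g_0,\mathrm{II}_{g_1}-sh)$ is admissible for all $s\in[0,1]$.

A pair is a locally Lipschitz metric on $N$ in the smooth structure defined by its geodesic collars. We call it *smoothable* if it is a locally uniform limit of smooth metrics that satisfy $\mathsf C$ and have locally uniformly bounded first derivatives.

**Theorem A** (Gluing). *Let $\mathsf C$ be any convex curvature condition. The inclusion*
$$\mathscr R_{\mathsf C}(N)\hookrightarrow\{\text{pairs satisfying }\mathsf C,\ \mathrm{(B1)}\text{ and }\mathrm{(B2)}\}$$
*is a weak homotopy equivalence. This remains true if $h$ is also required to lie in a given $\mathrm O(n-1)$-invariant cone containing $0$. Every such pair is smoothable by changes in an arbitrarily small neighbourhood of $\Sigma$.*

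*Moreover, (B1) implies (B2) in each of these cases:*

*(a) $h\ge0$;*

*(b) $h\wedge h\in\mathsf K$;*

*(c) $b\wedge b^\perp$ or $-b\wedge b^\perp$ is an interior point of $\mathsf K$;*

*(d) $n\le3$ and $b\wedge b\in\mathsf K$.*

Cases (a), (b) and (c) contain the three cases of Frerichs' theorem. As in [F2], the condition $\mathsf C$ may vary from point to point, see Section 2.1. The segment in (B2) may be replaced by any monotone path, see Theorem 3.3.

For doubles the answer is exact. A metric on a manifold $M$ with boundary $\Sigma$ is a *doubling metric* if its double is smooth. Let $\mathsf C^\top$ be the set of restrictions to $e_1^\perp$ of the tensors in $\mathsf C$.

**Theorem B** (Doubling). *Let $\mathsf C$ be any convex curvature condition. The inclusion of the doubling metrics in $\mathscr R_{\mathsf C}(M)$ into*
$$\{g\in\mathscr R_{\mathsf C}(M):\ \mathrm{II}_g\in\Gamma,\ R_{g_0}\in\mathsf C^\top\}$$
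*is a weak homotopy equivalence. A metric $g\in\mathscr R_{\mathsf C}(M)$ lies in this space if and only if its double is smoothable by reflection invariant metrics that induce $g_0$ on $\Sigma$.*

**Theorem C** (Necessity). *Every smoothable pair satisfies (B1). Hence, in cases (a)–(d), a pair satisfying $\mathsf C$ is smoothable if and only if (B1) holds.*

*Furthermore, all pairs satisfying $\mathsf C$ and $h\geq0$ are smoothable if and only if $\mathsf K$ contains the curvature tensor of $S^2\times\mathbb R^{n-2}$.*

So the smallest cone for which Perelman's theorem holds is Petrunin's cone of positive cosectional curvature [Pt]. Table 1 lists some examples.

| $\mathsf C$ | $k\in\Gamma$ means | Further condition for doubling |
|---|---|---|
| positive cosectional curvature | $k\ge0$ | none |
| $\sigma_1,\dots,\sigma_j$ of the Schouten tensor positive, $n\geq 3$, $2\le j\le n$ | $k\ge0$ and $k$ umbilic | none |
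| $\kappa_1<\mathrm{scal}<\kappa_2$ | $\operatorname{tr}k=0$ | none |
| $\mathrm{ric}<\kappa$ | $k\le0$ | none |
| $\sec<\kappa$ | $k\le0$ | $\sec_{g_0}<\kappa$ |
| positive scalar curvature on all $m$-planes, $3\le m<n$ | $k$ is $(m-1)$-non-negative | $g_0$ satisfies the same condition |

*Table 1. In the first four rows, (B1) is necessary and sufficient for gluing.*

The singular part of the distributional curvature of a pair is $h\wedge b^\perp$ times the area measure of $\Sigma$. The cleanest possible gluing theorem would therefore say that (B1) alone is always sufficient. For upper sectional curvature bounds this is known to fail [Ko2]. We show that it also fails for positive curvature conditions.

**Theorem D** (Condition (B1) is not sufficient). *For every $n\ge5$ there are an open, convex, $\mathrm O(n)$-invariant cone $\mathsf C$ containing the positive curvature operators, and a metric $g\in\mathscr R_{\mathsf C}(S^1\times D^{n-1})$ with $\mathrm{II}_g$ in the interior of $\Gamma$, such that the double of $g$ is not smoothable.*

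For cones containing $b\wedge b$, condition (B1) suffices when $n\le3$. For symmetric smoothings it fails to suffice in every dimension $n\ge4$, see Example 4.1.

Two questions remain open. We have no exact criterion for non-symmetric smoothings in the cases where (B2) is not automatic. In particular, we do not know whether Theorem D holds for $n=4$. Note also that the derivative bound in Theorem C cannot be dropped for general $\mathsf C$, since metrics of negative Ricci curvature are $C^0$-dense for $n\geq3$ [Lo].

We now describe what is taken from earlier work. The homotopical framework and the uniformisation of collars come from [BH2, F1, F2]. Logarithmic cut-offs are familiar from the local flexibility lemma of Gromov and Bär–Hanke [BH1]. The convexity of the Gauss term along a segment is used in [RW] and [F2]. The necessity of convex jumps is known for lower sectional and Ricci bounds [Ko1, Ke]. Kosovskii [Ko2] found that gluing under upper bounds in the Alexandrov sense requires a condition on the intrinsic curvature of $\Sigma$. Wang–Zhu [WZ] recently proved a smoothing theorem for negative curvature under a $2$-convexity assumption. Theorem D uses the second Gauss–Bonnet curvature, whose variation is computed in [La] and whose boundary term is familiar from Lovelock gravity [Wi].

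Section 2 contains the algebra and the cut-off functions. Section 3 proves a deformation principle and derives the gluing and doubling theorems. Section 4 treats necessity, the examples, and Theorem D.

## 2. Preliminaries

### 2.1. General definitions and notation

We identify vectors with covectors and put $q_v=v\otimes v$ and $v\odot w=v\otimes w+w\otimes v$. Signs are as in [F2], so that $(k\wedge b^\perp)(X,e_1,e_1,Y)=k(X,Y)$ for $k\in\mathrm{Sym}$.

By the separation theorem,
$$\mathsf K=\{S: L(S)\ge0\text{ for every linear form }L\text{ that is bounded below on }\mathsf C\}.\tag{2.1}$$
Thus $\mathsf K$ and $\Gamma$ are closed convex cones, invariant under $\mathrm O(n)$ and $\mathrm O(n-1)$ respectively.

In Sections 2 and 3 we allow a family $(\mathsf C_p)$ of convex curvature conditions, indexed by the points of the manifold, such that $\{(p,R):R\in\mathsf C_p\}$ is open. Then $\mathsf K$ denotes any closed convex invariant cone with $\mathsf C_p+\mathsf K\subset\mathsf C_p$ for all $p$. This includes the families $\mathsf C(\sigma(p))$ of [F2], with $\mathsf K=\overline{\mathsf C(0)}$. We suppress $p$.

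In a geodesic collar a metric has the form $g=dt^2+g_t$. Put $A=-\frac12\dot g_0=\mathrm{II}_g$ and $B=-\frac12\ddot g_0$. By the Gauss, Codazzi and Riccati equations, its curvature along $t=0$ is
$$\mathbf R(A,B)=R_{g_0}-\tfrac12A\wedge A+\sum_{i\ge2}\nabla_{e_i}A\wedge(e_1\odot e_i)+(B+A^2)\wedge b^\perp .\tag{2.2}$$
Here $A^2$ is the square of $A$ as an endomorphism. The same formula applies on each slice $\{t\}\times\Sigma$.

Put
$$\widehat{\mathsf C}=\mathsf C+\mathrm{Sym}\wedge b^\perp,\qquad\widehat{\mathsf K}=\mathsf K+\mathrm{Sym}\wedge b^\perp .$$
These sets are convex, and $\widehat{\mathsf C}+\widehat{\mathsf K}\subset\widehat{\mathsf C}$. By definition, $(g_0,A)$ is admissible exactly when $\mathbf R(A,0)\in\widehat{\mathsf C}$ everywhere. Reflection in $e_1^\perp$ shows that $(g_0,-A)$ is then admissible as well.

### 2.2. Admissible boundary data

The following observation replaces the flexibility hypotheses of [F2].

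**Lemma 2.1.** *There is a constant $c=c(n)$ such that for all $k\in\Gamma$ and $\zeta\in e_1^\perp$,*
$$\operatorname{dist}\big(k\wedge(b^\perp+e_1\odot\zeta),\,\mathsf K\big)\le c\,|k|\,|\zeta|^2 .$$

*Proof.* Let $Z$ be the skew endomorphism $v\mapsto\langle e_1,v\rangle\zeta-\langle\zeta,v\rangle e_1$. The curve $r\mapsto e^{rZ}\cdot(k\wedge b^\perp)$ lies in $\mathsf K$, and its second derivative has norm at most $c|k||\zeta|^2$.

We have $Z\cdot b^\perp=e_1\odot\zeta$ and $Z\cdot k=-e_1\odot k\zeta$. Since $(e_1\odot v)\wedge b^\perp=0$ for all $v$, the derivative of the curve at $r=0$ is $k\wedge(e_1\odot\zeta)$. The claim follows from Taylor's formula. ∎

**Proposition 2.2.** *Let $(g_0,A)$ be admissible, with $A\in\Gamma$ and $R_{g_0}\in\mathsf C^\top$ everywhere. Then $(g_0,sA)$ is admissible for all $s\in[0,1]$.*

*Proof.* Let $R\in\mathsf C$, $k\in\Gamma$ and $\zeta\in e_1^\perp$. Apply Lemma 2.1 to $\Lambda k$ and $\pm\zeta/\Lambda$. Since $\mathsf C$ is open, we obtain
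$$R+\Lambda\,k\wedge b^\perp\pm k\wedge(e_1\odot\zeta)\in\mathsf C\qquad\text{for large }\Lambda .$$
Hence $\widehat{\mathsf C}$ is invariant under translation by $k\wedge(e_1\odot\zeta)$ for every $k\in\operatorname{span}\Gamma$.

The space $\operatorname{span}\Gamma$ is $\mathrm O(n-1)$-invariant, so it defines a parallel subbundle over $\Sigma$. Thus $\nabla_{e_i}A\in\operatorname{span}\Gamma$, and the Codazzi term in (2.2) does not affect the admissibility of $(g_0,sA)$. In particular, $R_{g_0}-\frac12A\wedge A\in\widehat{\mathsf C}$.

Choose a tensor in $\mathsf C$ that restricts to $R_{g_0}$, and average it with its reflection in $e_1^\perp$. This removes the mixed components and gives $R_{g_0}\in\widehat{\mathsf C}$. By convexity,
$$R_{g_0}-\tfrac{s^2}2A\wedge A=(1-s^2)R_{g_0}+s^2\big(R_{g_0}-\tfrac12A\wedge A\big)\in\widehat{\mathsf C}.\qquad∎$$

**Proposition 2.3.** *A pair satisfying $\mathsf C$ satisfies (B2) wherever $h\wedge h\in\widehat{\mathsf K}$. If $h\in\Gamma$, this holds in each of the cases (a)–(d) of Theorem A.*

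*Proof.* Put $A_s=\mathrm{II}_{g_1}-sh$. Both $A_0=\mathrm{II}_{g_1}$ and $A_1=-\mathrm{II}_{g_2}$ are admissible. Modulo $\mathrm{Sym}\wedge b^\perp$, formula (2.2) gives
$$\mathbf R(A_s,0)\equiv(1-s)\mathbf R(A_0,0)+s\,\mathbf R(A_1,0)+\tfrac12s(1-s)\,h\wedge h .$$
This proves the first claim, and with it case (b). In case (c) we have $\widehat{\mathsf K}=\mathscr C$.

For the other cases write $h=\sum_{j\ge2}\lambda_jq_{e_j}$. Interchanging $e_1$ and $e_j$ maps $h\wedge b^\perp\in\mathsf K$ to $h\wedge q_{e_j}+\lambda_jq_{e_j}\wedge b^\perp$. Therefore
$$h\wedge q_{e_j}\in\widehat{\mathsf K}\qquad\text{for all }j\ge2.\tag{2.3}$$
If $h\ge0$, multiply by $\lambda_j$ and sum over $j$. This proves case (a).

In case (d), $h\wedge h=0$ if $n=2$. If $n=3$, then $h\wedge h=2\lambda_2\lambda_3\,q_{e_2}\wedge q_{e_3}$. The hypothesis $b\wedge b\in\mathsf K$ gives $q_{e_2}\wedge q_{e_3}\in\widehat{\mathsf K}$. If $\lambda_2\lambda_3<0$, then (2.3) also gives $-q_{e_2}\wedge q_{e_3}\in\widehat{\mathsf K}$. ∎

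### 2.3. Cut-off functions

Fix a background metric on $\Sigma$. A dot denotes $\partial_t$, while $d$ and $\nabla$ act along $\Sigma$. A quantity is *small* if it is bounded by a suitably chosen positive continuous function.

**Lemma 2.4.** *For every continuous $\varepsilon:\Sigma\to(0,1]$ there are smooth functions $\delta:\Sigma\to(0,\infty)$ and $\lambda:[0,\infty)\times\Sigma\to[0,1]$ such that:*

*(i) $\delta+|d\delta|+|\nabla^2\delta|\le\varepsilon$;*

*(ii) $\lambda=1$ near $t=0$, and $\lambda=0$ for $t\ge\delta$;*

*(iii) $0\le-t\dot\lambda\le\varepsilon$, $\ |d\lambda|^2\le\varepsilon|\dot\lambda|$, and $\ \delta|\nabla^2\lambda|\le\varepsilon$.*

*In particular, $t|d\lambda|\le\varepsilon$ and $\int_0^\infty(|d\lambda|^2+|\nabla^2\lambda|)\,dt\le2\varepsilon$.*

*Proof.* Choose a smooth function $a$ on $\Sigma$ with $0<2a\le\varepsilon$. Choose a smooth $\lambda_0:\mathbb R\to[0,1]$ with $\lambda_0=0$ on $(-\infty,0]$, $\lambda_0=1$ on $[1,\infty)$, and $0\le\lambda_0'\le2$. For a smooth function $\eta>0$ on $\Sigma$, put
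$$\delta=\eta^2,\qquad y=a\log(\delta/t),\qquad\lambda=\lambda_0(y).$$
Then (ii) holds, and $-t\dot\lambda=a\lambda_0'(y)\in[0,\varepsilon]$.

Where $0\le y\le1$ we have $t\le\delta$ and $0\le\log(\delta/t)\le1/a$. There,
$$\delta\big(|dy|^2+|\nabla^2y|\big)\le c_a\big(\eta^2+|d\eta|^2+\eta|\nabla^2\eta|\big),\qquad|d\lambda|^2\le\frac{2\delta}a|dy|^2\,|\dot\lambda|,$$
where $c_a$ is a continuous function depending only on $a$. So (i) and (iii) hold once the $2$-jet of $\eta$ is small.

To find such an $\eta$, take a locally finite partition of unity $(\psi_\alpha)$ with compact supports. Put $\eta=\sum c_\alpha\psi_\alpha$ with sufficiently small constants $c_\alpha>0$. ∎

We also fix a smooth even function $\mu:\mathbb R\to[0,1]$ that equals $1$ near $0$ and has support in $(-1,1)$.

## 3. The gluing

Let $M$ be a manifold with boundary $\Sigma$, and let $X$ be a compact Hausdorff space.

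### 3.1. Uniformisation of collars

The following lemma is essentially [F2, Proposition 3.8 and Corollary 3.9]. We recall the argument, because our conditions are more general.

**Lemma 3.1.** *Let $g:X\to\mathscr R_{\mathsf C}(M)$ be continuous, and let $\bar g$ be a metric on $M$. There is a continuous family of diffeomorphisms $\Omega(\xi,s)$, for $(\xi,s)\in X\times[0,1]$, that fix $\Sigma$ pointwise and have these properties:*

- *$\Omega(\xi,0)=\mathrm{id}$, and every $\Omega(\xi,s)^*g(\xi)$ satisfies $\mathsf C$.*
- *On a neighbourhood of $\Sigma$ independent of $\xi$, the metrics $\Omega(\xi,1)^*g(\xi)$ and $\bar g$ have the same geodesic collar.*
- *If $M=M_1\sqcup M_2$ and $\bar g$ is smooth on $N$, then $\Omega(\xi,s)$ is smooth on $N$ whenever $g(\xi)$ is.*

*Proof.* The normal exponential maps $\varrho_{\xi,s}$ of the metrics $(1-s)\bar g+sg(\xi)$ are collars on a common neighbourhood of $\Sigma$, see [F1, Section 3]. The vector fields $(\partial_s\varrho_{\xi,s})\circ\varrho_{\xi,s}^{-1}$ vanish on $\Sigma$. Multiply them by $\mu(t/\delta)$, where $t$ is the collar coordinate of $\bar g$ and $\delta$ is a small positive smooth function on $\Sigma$.

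The resulting fields are as small as we wish. So their flows $\Omega(\xi,s)$ exist for $s\in[0,1]$ and move points as little as we wish. By openness of the condition and compactness of $X$, the pulled-back metrics satisfy $\mathsf C$.

Near $\Sigma$ we have $\Omega(\xi,s)=\varrho_{\xi,s}\circ\varrho_{\xi,0}^{-1}$, which gives the second property. If $\bar g$ and $g(\xi)$ are smooth on $N$, then the collars on the two sides form smooth bicollars. The vector fields are then smooth on $N$. ∎

These pull-backs leave the family $g_t$ unchanged near $t=0$. In particular they preserve $g_0$, $\mathrm{II}_g$ and the doubling property.

### 3.2. A deformation principle

**Theorem 3.2.** *Let $g:X\to\mathscr R_{\mathsf C}(M)$ be a continuous family with a common geodesic collar. Let $(A_s,B_s)_{s\in[0,1]}$ be smooth paths of symmetric $2$-tensor fields on $\Sigma$, depending continuously on $\xi\in X$, with*
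$$A_0=-\tfrac12\dot g_0,\qquad B_0=-\tfrac12\ddot g_0,\qquad\mathbf R(A_s,B_s)\in\mathsf C,\qquad-\partial_sA_s\in\Gamma .$$
*For every neighbourhood $\mathscr U$ of $\Sigma$ there is a continuous map $f:X\times[0,1]\to\mathscr R_{\mathsf C}(M)$ such that:*

*(a) $f(\xi,0)=g(\xi)$, and $f(\xi,s)=g(\xi)$ outside $\mathscr U$.*

*(b) Near $\Sigma$, we have $f(\xi,s)=dt^2+g_t-2t(A_s-A_0)-t^2(B_s-B_0)$.*

*(c) If the path belonging to $\xi$ is constant, then $f(\xi,s)=g(\xi)$ for all $s$.*

*(d) The difference $f-g$ is as small as we wish. In a background product metric on the collar, its first derivatives are bounded by $2\max_s|A_s-A_0|+1$.*

*Proof.* Choose a continuous function $\eta_0>0$ on $\Sigma$ such that $V=\{t\le\eta_0\}$ lies in the collar and in $\mathscr U$, and is closed in $M$. Fix a smooth function $\beta:M\to[0,1]$ that is supported in the interior of $V$ and equals $1$ on $\{t\le\eta_0/2\}$.

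For a small function $\varepsilon<\eta_0/2$, take $\delta$ and $\lambda$ from Lemma 2.4. Define
$$f=g+\beta w,\qquad w_t=-2\int_0^t\Big[\big(A_{s\lambda(\tau,\cdot)}-A_0\big)+\tau\big(B_{s\lambda(\tau,\cdot)}-B_0\big)\Big]d\tau .\tag{3.1}$$
Properties (a), (b), (c) and continuity in $(\xi,s)$ are immediate.

Below, $O(\cdot)$ refers to a bound at $(t,x)$ whose constant depends continuously on $x$ and is independent of $\varepsilon,\xi,s,t$. The integrand in (3.1) is bounded and vanishes for $\tau\ge\delta$. Its first two derivatives along $\Sigma$ are $O(1+|d\lambda|^2+|\nabla^2\lambda|)$. By Lemma 2.4,
$$w=O(t),\qquad |w|+|\nabla w|+|\nabla^2w|=O(\varepsilon).\tag{3.2}$$
Together with the formula for $\dot w$, this gives (d). It also shows that $f$ is a metric when $\varepsilon$ is small.

It remains to check that $f$ satisfies $\mathsf C$.

*The region $t\ge\delta$.* Here $w$ is independent of $t$. By (3.2), the $2$-jet of $f-g$ is $O(\varepsilon)$. So $f$ satisfies $\mathsf C$ for small $\varepsilon$.

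*The region $t\le\delta$.* Here $\beta=1$. At the point under consideration put $u=s\lambda$ and $k=-(\partial_sA)_u\in\Gamma$. We write $(\nabla A)_u$ for the covariant derivative of $A$ with the path parameter frozen at $u$.

The metric $f_t$ differs from $g_0$ by $O(t)$, and by $O(\varepsilon)$ in its $2$-jet along $\Sigma$. Differentiate (3.1) and use $t|\dot\lambda|\le\varepsilon$ and $t|d\lambda|\le\varepsilon$. This gives
$$\begin{aligned}-\tfrac12\dot f_t&=A_u+O(\varepsilon),\\ \nabla\big(-\tfrac12\dot f_t\big)&=(\nabla A)_u-s\,d\lambda\otimes k+O(\varepsilon),\\ -\tfrac12\ddot f_t&=B_u+s|\dot\lambda|\,k+O(\varepsilon).\end{aligned}$$
Inserting these into (2.2) on the slice, we obtain
$$R_f=\mathbf R(A_u,B_u)+S+O(\varepsilon),\qquad S=s\,k\wedge\big(|\dot\lambda|\,q_{dt}-dt\odot d\lambda\big).\tag{3.3}$$
In the first term, $u$ is again frozen.

If $\dot\lambda=0$, then $d\lambda=0$ by Lemma 2.4(iii), so $S=0$. Otherwise apply Lemma 2.1 with $\zeta=d\lambda/\dot\lambda$. In an orthonormal frame of $dt^2+g_0$ it gives
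$$\operatorname{dist}(S,\mathsf K)=O\big(|d\lambda|^2/|\dot\lambda|\big)=O(\varepsilon).$$
There is an $f$-orthonormal frame within $O(t)$ of this frame. Passing to it changes the components of $R_f$ by $O\big(t(1+|\dot\lambda|+|d\lambda|)\big)=O(\varepsilon)$. Thus
$$R_f(t,x)\in\mathbf R(A_u,B_u)(x)+\mathsf K+O(\varepsilon).$$

By compactness of $X\times[0,1]$, there is a positive continuous function $r$ on $\Sigma$ with the following property. For all $\xi$, $u$ and $t\le r(x)$, the ball of radius $r(x)$ about $\mathbf R(A_u,B_u)(x)$ lies in $\mathsf C_{(t,x)}$. Since $\mathsf C+\mathsf K\subset\mathsf C$, the metric $f$ satisfies $\mathsf C$ for small $\varepsilon$. ∎

### 3.3. Spaces of metrics with singularities

A *transition* for a pair is a smooth path $(A_s)_{s\in[0,1]}$ from $\mathrm{II}_{g_1}$ to $-\mathrm{II}_{g_2}$ such that $-\partial_sA_s\in\Gamma$ and every $(g_0,A_s)$ is admissible. Let $\mathscr T_{\mathsf C}$ be the space of pairs satisfying $\mathsf C$ together with a transition, with the weak $C^\infty$-topology. The constant transitions embed $\mathscr R_{\mathsf C}(N)$ into $\mathscr T_{\mathsf C}$.

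**Theorem 3.3.** *The inclusion $\mathscr R_{\mathsf C}(N)\hookrightarrow\mathscr T_{\mathsf C}$ is a weak homotopy equivalence. Every pair that satisfies $\mathsf C$ and has a transition is smoothable. The smoothings can be chosen to induce $g_0$ on $\Sigma$ and to agree with the pair outside a given neighbourhood of $\Sigma$.*

*Proof.* Consider a continuous map $(D^m,\partial D^m)\to(\mathscr T_{\mathsf C},\mathscr R_{\mathsf C}(N))$. It suffices to deform it into $\mathscr R_{\mathsf C}(N)$ while keeping the image of $\partial D^m$ there.

*Step 1: Common collars.* Apply Lemma 3.1 with a smooth metric $\bar g$ on $N$. We may then assume that all metrics have the form $dt^2+g_t$ in one smooth bicollar, with $t\ge0$ on $M_1$. The transitions are unchanged.

*Step 2: Polynomial germs.* For $\pm t\ge0$ write
$$g_t=g_0-2tA^\pm-t^2B^\pm+r_t .$$
Here $A^+=A_0$ and $A^-=A_1$, and the derivatives of $r$ of order $j\le2$ are $O(|t|^{3-j})$.

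Take $\delta$ as in Lemma 2.4(i), and deform $g$ through $g-s\,\mu(t/\delta)\,r$. On each side, the $2$-jet of this change is $O(\delta)$. So $\mathsf C$ is preserved if $\delta$ is small. Smooth metrics remain smooth, and the transitions are unchanged. At the end, $r=0$ near $\Sigma$.

*Step 3: Choice of $B_s$.* Put $B'_s=(1-s)B^++sB^-$. For $\xi\in\partial D^m$, the paths $A_s$ and $B'_s$ are constant. Hence $\mathbf R(A_s,B'_s)\in\mathsf C$ on the closed set
$$Y=\big(\partial D^m\times[0,1]\ \cup\ D^m\times\{0,1\}\big)\times\Sigma ,$$
and therefore on a neighbourhood of $Y$.

By admissibility and openness, every other point of $D^m\times[0,1]\times\Sigma$ has a neighbourhood disjoint from $Y$ on which some smooth tensor field $B$ satisfies $\mathbf R(A_s,B)\in\mathsf C$. This condition is convex in $B$, by (2.2). A smooth partition of unity now gives $B_s$ with $\mathbf R(A_s,B_s)\in\mathsf C$ everywhere and $B_s=B'_s$ on $Y$.

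*Step 4: Deformation.* Apply Theorem 3.2 on $M_1$, and leave $g_2$ fixed. At time $s$, use the transition $\tau\mapsto A_{s+(1-s)\tau}$. Nothing changes for $\xi\in\partial D^m$.

At $s=1$, the metric equals $dt^2+g_0-2tA^--t^2B^-$ on both sides of $\Sigma$, close to $\Sigma$. So it is smooth, and its transition is constant. This proves the first assertion.

For a single pair, use the smooth structure given by its own collars and omit Step 1. The change in Step 2 is arbitrarily small in $C^2$ on each side. The change in Step 4 is controlled by Theorem 3.2(d). This proves the remaining assertions. ∎

*Proof of Theorem A.* Conditions (B1) and (B2) say that $A_s=\mathrm{II}_{g_1}-sh$ is a transition. The deformation above keeps affine transitions affine, and it only multiplies $h$ by numbers in $[0,1]$. So it proves the assertions about the inclusion and about smoothability. Cases (a)–(d) follow from Proposition 2.3. ∎

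*Proof of Theorem B, except for necessity.* Doubling metrics are characterised by the vanishing of all odd $t$-derivatives of $g_t$ at $t=0$. They lie in the stated space, by the Gauss equation.

Take a family over $D^m$ in that space which consists of doubling metrics over $\partial D^m$. Steps 1 and 2, performed on $M$, preserve the doubling property.

By Proposition 2.2, the path $A_s=(1-s)\mathrm{II}_g$ is admissible, and $-\partial_sA_s\in\Gamma$. Perform Step 3 with
$$B'_s=B_0,\qquad Y=\big(\partial D^m\times[0,1]\cup D^m\times\{0\}\big)\times\Sigma .$$
The deformation from Theorem 3.2 stays in the stated space and is constant over $\partial D^m$. It ends at metrics equal to $dt^2+g_0-t^2B_1$ near $\Sigma$, which are doubling metrics.

For a single metric, reflecting the result gives the required smoothings. ∎

## 4. Necessity of the boundary conditions

From now on $\mathsf C$ does not depend on the point, and $\mathsf K$ is as in the introduction. We use repeatedly that, in coordinates,
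$$R_f=\mathcal L(\partial^2f)+Q(f,\partial f).\tag{4.1}$$
Here $R_f$ is the $(0,4)$-curvature tensor, $\mathcal L$ is linear with constant coefficients, and $Q$ is smooth.

### 4.1. The first condition

*Proof of Theorem C.* Let $f_j\to g$ be a smoothing of a pair $g$. Let $L$ be a linear form that is bounded below on $\mathsf C$. Work in a collar chart $(t,x)$ in which $g$ is the identity matrix at a given point $p\in\Sigma$.

For a positive definite matrix $f$, let $L_f$ be $L$ evaluated in the orthonormal frame $f^{-1/2}$. By (4.1),
$$L_f(R_f)=\sum_{a,c}\ell^{ac}(f)[\partial_a\partial_cf]+L_f(Q).$$
The linear forms $\ell^{ac}(f)$ depend smoothly on $f$, and $\ell^{tt}(f)[k]=-\frac12L_f(k\wedge q_{dt})$.

Multiply by a test function $\phi\ge0$ and integrate by parts once. Since $L_{f_j}(R_{f_j})$ is bounded below and $\partial f_j$ is bounded,
$$-\sum_{a,c}\int\partial_a\phi\;\ell^{ac}(f_j)[\partial_cf_j]\ \ge\ -c_0\int\phi ,$$
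with $c_0$ independent of $j$ and $\phi$. The derivatives $\partial f_j$ converge weakly to $\partial g$, so the same inequality holds for $g$.

Now integrate by parts on each side of $\Sigma$. The only derivative of $g$ that jumps is $\partial_tg$, and it jumps by $-2h$. Therefore
$$\int_\Sigma\phi\,L_g(h\wedge q_{dt})\ge-c_1\int\phi .$$
Shrinking the support of $\phi$ in the $t$-direction shows that $L(h\wedge b^\perp)\ge0$ at $p$. By (2.1), this is (B1).

We turn to the last assertion. The curvature tensor of $S^2\times\mathbb R^{n-2}$ is $q_{e_2}\wedge b^\perp$. If it lies in $\mathsf K$, then $\Gamma$ contains all $k\ge0$, and Theorem A(a) applies.

Conversely, suppose that all pairs satisfying $\mathsf C$ and $h\ge0$ are smoothable. Let $k\in\mathrm{Sym}$ be positive definite. Every tensor in $\mathsf C$ is the curvature at a point of some germ of a metric. In such a germ, choose a small piece of a domain with strictly convex boundary and with $\mathrm{II}=k$ at one point. Its double is smoothable, so $k\in\Gamma$. Since $\Gamma$ is closed, $q_{e_2}\in\Gamma$. ∎

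*Proof of necessity in Theorem B.* Theorem C gives $2\,\mathrm{II}_g\in\Gamma$. For a smooth reflection invariant metric, $\Sigma$ is totally geodesic. If this metric satisfies $\mathsf C$ and induces $g_0$, then the Gauss equation gives $R_{g_0}\in\mathsf C^\top$. ∎

### 4.2. Examples

The column $\Gamma$ of Table 1 follows from three formulas.

- The Ricci tensor of $k\wedge b^\perp$ is $k+(\operatorname{tr}k)b^\perp$.
- Its Schouten tensor is $\frac1{n-2}k^\circ+\frac{\operatorname{tr}k}{n-1}b^\perp$, where $k^\circ$ is the trace-free part of $k$. So $\sigma_2$ of the Schouten tensor is a negative multiple of $|k^\circ|^2$.
- Its scalar curvature on a subspace $P$ is $2|\mathrm{pr}_Pe_1|^2\operatorname{tr}(k|_{P\cap e_1^\perp})$.

Condition (B2) is automatic in the first two rows by case (a), and in the fourth by case (c). In the third row it is automatic because $\widehat{\mathsf K}=\mathscr C$.

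In the last two rows, $\mathsf C^\top$ is the same condition in dimension $n-1$. Indeed, suppose that a tensor $T$ on $e_1^\perp$ satisfies it. By the third formula and compactness of the Grassmannian, $T\mp\Lambda\,b\wedge b^\perp\in\mathsf C$ for large $\Lambda$. The upper sign is for $\sec<\kappa$.

**Example 4.1.** Let $n\ge4$, and let $\mathsf C$ be positivity of the scalar curvature on all hyperplanes, that is, positivity of the Einstein tensor. This cone contains the positive curvature operators. On a flat torus $(T^{n-1},g_0)$, take
$$A=\operatorname{diag}(-a,1,\dots,1),\qquad\tfrac{n-3}2<a<n-3 .$$
Then $A\in\Gamma$, and $-\frac12A\wedge A$ has scalar curvature $-2\sigma_2(A)>0$.

For large $\Lambda$, the metric $dt^2+g_0-2tA-\Lambda t^2g_0$ therefore satisfies $\mathsf C$ on a thin cylinder $M=T^{n-1}\times[0,\epsilon)$. However, $M$ has no doubling metric at all that satisfies $\mathsf C$. Such a metric would induce positive scalar curvature on the torus, which is impossible [GL].

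Non-affine transitions are of real use here. For $n=4$ and $A=\operatorname{diag}(-2,3,3)$, consider the polygon of diagonal matrices
$$(-2,3,3)\to(-3,4,2)\to(3,-2,-4)\to(2,-3,-3).$$
Each step subtracts a $2$-non-negative form, and $\sigma_2\le-1$ along the whole polygon. Parametrised smoothly, it is a transition for the double. By Theorem 3.3, this double is smoothable, although not symmetrically. So (B2) is not necessary for non-symmetric smoothings.

### 4.3. A Gauss–Bonnet obstruction

We use the commutative algebra of double forms $\bigoplus_p\Lambda^p\otimes\Lambda^p$, with product
$$(\alpha\otimes\beta)\wedge(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').$$
A curvature tensor is identified with its curvature operator. The product then extends the Kulkarni–Nomizu product.

For a form $\alpha$ put $q_\alpha=\alpha\otimes\alpha$. Then $q_\alpha\wedge q_\beta=q_{\alpha\wedge\beta}$ and $\operatorname{tr}q_\alpha=|\alpha|^2$. Also $\operatorname{tr}(b\wedge\omega)=(n-p)\operatorname{tr}\omega$ for $\omega\in\Lambda^p\otimes\Lambda^p$. For a curvature tensor $R$ and a unit vector $\theta$,
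$$2\operatorname{tr}R=\mathrm{scal}(R),\qquad2\operatorname{tr}(R\wedge q_\theta)=\mathrm{scal}(R|_{\theta^\perp}).$$
Up to a positive factor, $\operatorname{tr}(R\wedge R)$ is the second Gauss–Bonnet curvature.

Let $n\ge5$. Then we can fix numbers
$$\frac{n-1}3<a'<a<\frac{n-2}2 .$$
Put $k_v=b-a\,q_v$. Let $\mathsf C$ be the interior of the convex cone generated by the non-negative curvature operators and by the tensors $k_v\wedge q_\theta$, for all unit vectors $v,\theta$.

**Lemma 4.2.** *There is a constant $c$ such that for all $R\in\mathsf C$ and all vectors $\theta$,*
$$|R|\le c\operatorname{tr}R,\qquad|R\wedge q_\theta|\le c\operatorname{tr}(R\wedge q_\theta),\qquad|R\wedge R|\le c\operatorname{tr}(R\wedge R).$$

*Proof.* Non-negative curvature operators are sums of terms $q_\omega$ with $\omega\in\Lambda^2$. So each of the three double forms is a sum of terms of the following kinds:

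- $q_\alpha$;
- $k_v\wedge q_\alpha$ with $\deg\alpha\le3$;
- $k_v\wedge k_w\wedge q_\alpha$ with $\deg\alpha=2$.

Each term has norm at most $c|\alpha|^2$. Since $|v\wedge\alpha|\le|\alpha|$, their traces are at least
$$|\alpha|^2,\qquad(n-3-a)|\alpha|^2,\qquad(n-3)(n-2-2a)|\alpha|^2 ,$$
respectively. All three coefficients are positive. ∎

*Proof of Theorem D.*

*Step 1: The metric.* Let $M\subset\mathbb R^n$ be the tube of radius $1$ about a circle of radius $\rho$, where $\rho/(\rho-1)=a'$. Its Euclidean second fundamental form is $g_0-a_xq_v$. Here $v$ is the unit vector along the circle, $0<a_x\le a'$, and $a_x=a'$ on the inner equator.

The cone $\Gamma$ contains $g_0-aq_v$ and all non-negative forms. Since $a_x<a$, the second fundamental form lies in the interior of $\Gamma$. At a point $p$ of the inner equator,
$$\sigma_3(\mathrm{II})=\binom{n-2}2\Big(\frac{n-1}3-a'\Big)<0 .$$

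Give $M$ the metric $g=(1+\kappa|x|^2/4)^{-2}dx^2$ of constant curvature $\kappa>0$. It satisfies $\mathsf C$. Put $A=\mathrm{II}_g$. For small $\kappa$, the form $A$ still lies in the interior of $\Gamma$, and the function
$$\Theta=2\kappa\operatorname{tr}(A\wedge g_0\wedge g_0)+8\sigma_3(A)$$
is negative near $p$.

Denote the doubled metric, which is $dt^2+g_{|t|}$ near $\Sigma$, also by $g$. Choose a smooth $\phi\ge0$ with compact support in a collar chart about $p$ and with $\phi(p)>0$. If the support is small, and sufficiently thin in the $t$-direction, then
$$E_0:=\int_{t\ne0}\phi\operatorname{tr}(R_g\wedge R_g)\,dV_g+\int_\Sigma\phi\,\Theta\,dV_{g_0}<0 .$$
For a smooth metric $f$, put
$$E(f)=\int\phi\operatorname{tr}_f(R_f\wedge R_f)\,dV_f .$$
By Lemma 4.2, $E(f)\ge0$ whenever $f$ satisfies $\mathsf C$.

*Step 2: Comparison metrics.* Let $\chi_1$ be a smooth, even, convex function with $\chi_1(t)=|t|$ for $|t|\ge1$. For small $\delta>0$, put
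$$\chi(t)=\delta\chi_1(t/\delta),\qquad\gamma=dt^2+g_{\chi(t)} .$$
Then $\gamma-g=O(\delta)$ and $\partial\gamma=O(1)$. By (2.2),
$$R_\gamma=\chi''A\wedge q_{dt}+S,\qquad S=O(1).$$
For $|t|\le\delta$, the tangential part of $S$ is
$$R_{g_0}-\tfrac12\chi'^2A\wedge A+O(\delta)=\tfrac\kappa2g_0\wedge g_0+\tfrac12(1-\chi'^2)A\wedge A+O(\delta).$$

Since $q_{dt}\wedge q_{dt}=0$, we have $R_\gamma\wedge R_\gamma=2\chi''A\wedge q_{dt}\wedge S+S\wedge S$. Only the tangential part of $S$ enters the first term. Furthermore,
$$\int\chi''dt=2,\qquad\int\chi''(1-\chi'^2)\,dt=\tfrac43,\qquad\operatorname{tr}(A\wedge A\wedge A)=6\sigma_3(A).$$
It follows that
$$E(\gamma)\to E_0<0\qquad\text{as }\delta\to0.\tag{4.2}$$

*Step 3: First variation.* Suppose that $f_j\to g$ is a smoothing. Choose $\delta_j\to0$ such that $|f_j-g|\le\delta_j$ near $\operatorname{supp}\phi$. Let $\gamma_j$ be the corresponding comparison metrics. We drop the index $j$; all constants below are independent of it.

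Put $u=f-\gamma=O(\delta)$. For $r\in[0,1]$, let $R_r$ be the curvature of $\gamma+ru$. These metrics have uniformly bounded first derivatives.

The variation formula for the curvature tensor [Be, Theorem 1.174] has the form
$$\partial_rR_r=\pm\tfrac12D\tilde Du+\tfrac12F_uR_r .$$
Here $D$ and $\tilde D$ are the covariant exterior derivatives in the two factors of a double form. The operator $F_u$ is the derivation induced by $u$ on the second factor. By the second Bianchi identity,
$$\partial_r(R_r\wedge R_r)=\pm D\tilde D(u\wedge R_r)+\tfrac12F_u(R_r\wedge R_r).$$
The variations of the trace and of the volume form contribute terms of size $O(|u||R_r\wedge R_r|)$. In the first term we integrate by parts twice; the Hessian of $\phi$ is uniformly bounded. This gives
$$\Big|\frac d{dr}E(\gamma+ru)\Big|\le c\,\delta\int_{\operatorname{supp}\phi}\big(\phi\,|R_r\wedge R_r|+|R_r|\big).\tag{4.3}$$

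*Step 4: Estimates.* By (4.1),
$$R_r=rR_f+(1-r)\chi''A\wedge q_{dt}+O(1).$$
Consequently,
$$|R_r\wedge R_r|\le c\big(|R_f\wedge R_f|+\chi''|R_f\wedge q_{dt}|+|R_f|+\chi''+1\big).$$
We bound the three terms involving $R_f$ by means of Lemma 4.2.

First, $\int\phi\,|R_f\wedge R_f|\le cE(f)$.

Second, $|R_f|\le c\,\mathrm{scal}_f$. By (4.1) and one integration by parts, the integral of $\mathrm{scal}_f$ against any fixed cut-off function is bounded. Hence $\int_{\operatorname{supp}\phi}|R_f|\le c$.

Third, the slices $\Sigma_t=\{t\}\times\Sigma$ have bounded second fundamental forms with respect to $f$. Lemma 4.2 and the Gauss equation give
$$|R_f\wedge q_{dt}|\le c\big(\mathrm{scal}(f|_{\Sigma_t})+c\big).$$
Integration by parts on the slice shows that $\int_{\Sigma_t}\phi\,|R_f\wedge q_{dt}|\le c$ for every $t$. Since $\chi''\ge0$ and $\int\chi''dt=2$, we obtain $\int\phi\,\chi''|R_f\wedge q_{dt}|\le c$.

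Inserting these bounds into (4.3) and integrating over $r$ yields
$$|E(f)-E(\gamma)|\le c\,\delta\,\big(E(f)+1\big).$$
As $E(f)\ge0$, for small $\delta$ we conclude that
$$E(\gamma)\ge(1-c\delta)E(f)-c\delta\ge-c\delta .$$
This contradicts (4.2). ∎
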